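\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\abcd}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\usepackage{hyperref}

\title{Fourier expansions at cusps by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
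We give a short elementary proof of the theorem of Brunault and Neururer on the coefficient field of a modular form at a cusp. We obtain both the cyclotomic upper bound, with or without Nebentypus, and its sharpness for newforms on $\Gamma_0(N)$. The formula of Shimura on which these results rest is proved along the way, by Lagrange interpolation at the translates of one Eisenstein series of weight $3$.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give an elementary proof of the main results of Brunault and Neururer \cite{BN}. Write $K_f$ for the field generated by the Fourier coefficients of a modular form $f$. They showed that for $f\in M_k(\Gamma_0(N))$ and $g=\sabcd ABCD\in\SL_2(\Z)$,
\begin{equation}\label{eq:main}
K_{f|g}\subset K_f(\zeta_{N'}),\qquad N'=N/\gcd(CD,N),
\end{equation}
with equality if $f$ is a newform. They also gave upper bounds for forms on $\Gamma_1(N)$ and for forms with Nebentypus. Their starting point is a formula of Shimura \cite{shimura1975} for the conjugates of $f|g$ under $\Aut(\C)$. They derive it from Khuri-Makdisi's theorem \cite{KM} that, for $N\geq3$, the Eisenstein series of weight $1$ on $\Gamma(N)$ generate all forms of weight at least $2$.

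We prove Shimura's formula in Theorem \ref{thm:shimura} without knowing generators for the algebra of forms on $\Gamma(N)$. It is enough to have a single form $t$ which satisfies the formula and whose translates under $\SL_2(\Z/N\Z)$ are distinct, and we write one down in Section \ref{section:eisenstein}. Lagrange interpolation expresses $f|g$ as a rational function of $t|g$, whose coefficients have level $1$ and do not depend on $g$. The formula therefore passes from $t$ to $f$. The argument is the same in every weight, and it also proves that the conjugates of a modular form are modular.

The upper bounds are deduced in Section \ref{section:bounding}, using the same matrix identity as \cite{BN}. For forms with Nebentypus, a trace takes the place of the auxiliary character and the normal basis theorem used there.

In the last section we prove equality in \eqref{eq:main}. The proof in \cite[\S7]{BN} uses Newman's classification of the groups between $\Gamma_0(N)$ and $\SL_2(\Z)$ \cite{newman1955}, his computation of the normaliser of $\Gamma_0(N)$ \cite{newman1956}, and the fact that conjugates of newforms are new. We replace all three by a translation $\tau\mapsto\tau+u$. As a result, Theorem \ref{thm:exact} assumes only that one Fourier coefficient of $f$ at the cusp $0$ is a nonzero rational number.

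Only two theorems on modular forms are quoted in the proofs. The first is that the forms on $\SL_2(\Z)$ are polynomials in the normalised Eisenstein series of weights $4$ and $6$, which have rational coefficients \cite[Chap.~VII, \S\S3.2, 4.2]{serre}. The second, needed only for Corollary \ref{cor:newform}, is that a newform on $\Gamma_0(N)$ is an eigenvector of the Fricke involution \cite[Theorem 3]{AL}.

Several other routes to the upper bound are known. Brunault and Neururer have given one based on the theorem of Borisov and Gunnells \cite[Appendix]{cohen} and one based on Katz's algebraic modular forms \cite{BNnote}. Davis \cite{davis} treats newforms by means of local Whittaker functions. The closest to ours is the classical one, sketched in \cite[Remark 3.2]{BN}, through the field of modular functions of level $N$ \cite[\S\S6.1--6.2]{shimura1971}. From it we take the idea of generating level $N$ over level $1$ by division values of Weierstrass functions; the two arguments are compared in Remark \ref{rk:classical}. For the equality we know of no earlier proof besides that of \cite{BN}, and we keep its last step, a comparison of first Fourier coefficients.

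\subsection*{Notations}
Throughout, $k$ and $N$ are positive integers, $\zeta_N=e^{2\pi i/N}$ and $x=e^{2\pi i\tau/N}$. A modular form $f$ on $\Gamma(N)$ is a holomorphic function on the disc $|x|<1$, and we identify it with its Taylor series $\sum_{n\geq0}a_nx^n$. We put $K_f=\Q(a_1,a_2,\dots)$. If $f$ has weight $k$ and $g=\sabcd ABCD\in\SL_2(\Z)$, then $(f|g)(\tau)=(C\tau+D)^{-k}f(g\tau)$. This action respects products and factors through $G=\SL_2(\Z/N\Z)$.

An automorphism $\sigma$ of $\C$, applied to each coefficient, defines a ring automorphism $f\mapsto f^\sigma$ of $\C[[x]]$, and likewise of $\C[[x]][X]$. The letter $\lambda$ always denotes the element of $(\Z/N\Z)^\times$ with $\sigma(\zeta_N)=\zeta_N^\lambda$. As in \cite{BN}, we write $g_\lambda$ for the matrix
\[
\abcd A{\lambda B}{\lambda^{-1}C}D=\abcd100\lambda^{-1}g\abcd100\lambda\in G,
\]
or for any of its lifts to $\SL_2(\Z)$. Recall that every subfield $K$ of $\C$ is the fixed field of $\Aut(\C/K)$.

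\section{Eisenstein series of weight $3$}\label{section:eisenstein}

We assume in this section that $N\geq3$.

\subsection{Definition and expansion}
Differentiating the partial fraction expansion of the cotangent twice gives, for $z\in\C\setminus\Z$,
\[
s(z):=\sum_{n\in\Z}\frac1{(z+n)^3}=4\pi^3i\,\phi(e^{2\pi iz}),\qquad\text{where}\quad\phi(y)=\frac{y(1+y)}{(1-y)^3}=-\phi(1/y).
\]
For a nonzero vector $v=(a,b)\in(\Z/N\Z)^2$, consider the classical Eisenstein series
\[
E_{a,b}(\tau)=\frac{N^3}{4\pi^3i}\sum_{(m,n)\equiv(a,b)\ (N)}\frac1{(m\tau+n)^3}=\sum_{m\equiv a\ (N)}\phi(\zeta_N^bx^m).
\]
The first sum converges absolutely, and rearranging it gives $E_v|g=E_{vg}$. In the second sum the term of index $m$ is $O(x^{|m|})$, so this sum converges both in $\C[[x]]$ and locally uniformly on $|x|<1$. Thus $E_v\in M_3(\Gamma(N))$. Since $\phi$ has rational coefficients, we also have $E_{a,b}^\sigma=E_{a,\lambda b}$.

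\subsection{A form with distinct translates}

\begin{proposition}\label{prop:t}
There is a form $t\in M_3(\Gamma(N))$ such that
\begin{enumerate}
\item the forms $t|g$, for $g\in G$, are pairwise distinct;
\item $t^\sigma\in M_3(\Gamma(N))$ and $(t|g)^\sigma=t^\sigma|g_\lambda$ for all $\sigma\in\Aut(\C)$ and $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $t=E_{1,0}+rE_{0,1}$ with $r\in\Z$, so that $t|g=E_{A,B}+rE_{C,D}$. Then $t^\sigma=E_{1,0}+rE_{0,\lambda}$, and both sides of the identity in (2) equal $E_{A,\lambda B}+rE_{C,\lambda D}$.

The constant term of $4\pi^3iE_{a,b}$ is $s(b/N)$ if $a=0$, and $0$ otherwise. On the interval $(0,1)$ the function $s$ is strictly decreasing, because each of its terms is, and it vanishes at $1/2\neq1/N$. Hence $E_v=E_{0,1}$ only for $v=(0,1)$. The rows of the matrices in $G$ form a single $G$-orbit, so distinct rows $v$ give distinct series $E_v$. For $g\neq h$ in $G$, the equation $t|g=t|h$ therefore holds for at most one value of $r$. This gives (1) for all but finitely many $r$.
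\end{proof}

\section{Conjugating $f|g$ by an automorphism of $\C$}\label{section:shimura}

We now transfer property (2) from $t$ to an arbitrary modular form. The resulting statement is due to Shimura \cite[Theorem 8]{shimura1975} and is Theorem 3.1 of \cite{BN}.

\begin{theorem}\label{thm:shimura}
For all $f\in M_k(\Gamma(N))$, $\sigma\in\Aut(\C)$ and $g\in\SL_2(\Z)$, we have $f^\sigma\in M_k(\Gamma(N))$ and
\[
(f|g)^\sigma=f^\sigma|g_\lambda.
\]
\end{theorem}

\begin{proof}
Suppose first that $N\geq3$. With $t$ as in Proposition \ref{prop:t}, and with $g$ and $h$ running through $G$, put
\[
P(X)=\sum_{g}(f|g)\prod_{h\neq g}(X-t|h),\qquad Q(X)=\sum_{g}\prod_{h\neq g}(X-t|h).
\]
At $X=t|g$ exactly one of the products is nonzero, so
\begin{equation}\label{eq:lagrange}
f|g=\frac{P(t|g)}{Q(t|g)}\qquad(g\in G).
\end{equation}

The group $G$ permutes the summands of $P$ and of $Q$. Hence the coefficients of $X^j$ in $P$ and $Q$ are modular forms on $\SL_2(\Z)$, of weights $k+w-3j$ and $w-3j$ respectively, where $w=3(|G|-1)$. The same holds for $P^\sigma$ and $Q^\sigma$, because each space of forms on $\SL_2(\Z)$ is spanned by forms with rational coefficients. Therefore $U=P^\sigma(t^\sigma)$ and $V=Q^\sigma(t^\sigma)=Q(t)^\sigma\neq0$ are forms on $\Gamma(N)$ of weights $k+w$ and $w$, and $F=U/V$ is a meromorphic form of weight $k$. Applying $\sigma$ to \eqref{eq:lagrange} gives the identity of Laurent series
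\[
(f|g)^\sigma=\frac{P^\sigma(t^\sigma|g_\lambda)}{Q^\sigma(t^\sigma|g_\lambda)}=\frac{U|g_\lambda}{V|g_\lambda}=F|g_\lambda.
\]
Taking $g=1$, we see that $f^\sigma$ is the expansion of $F$. Letting $g$ vary, we see that $F$ is holomorphic at every cusp.

It remains to exclude poles in the upper half-plane. The monic polynomial $R(X)=\prod_g(X-f|g)$ vanishes at $f$, and its coefficients are forms on $\SL_2(\Z)$. So are those of $R^\sigma$, and $R^\sigma(F)=0$ because its expansion is $R(f)^\sigma=0$. A meromorphic root of a monic polynomial with holomorphic coefficients has no poles. This proves the theorem for $N\geq3$.

If $N\leq2$, we apply what we have proved at level $3N$. Since $g\mapsto g_\lambda$ permutes $\Gamma(N)/\Gamma(3N)$, the formula shows that $f^\sigma$ is invariant under $\Gamma(N)$. It then depends only on $g_\lambda$ modulo $N$, as required.
\end{proof}

\begin{corollary}\label{cor:fix}
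An automorphism $\sigma$ fixes $K_f$ pointwise if and only if $f^\sigma=f$. In particular, $K_f$ contains the constant term of $f$.
\end{corollary}

\begin{proof}
If $\sigma$ fixes $K_f$, then $f^\sigma-f$ is a constant modular form of weight $k\geq1$, hence zero. The converse is clear.
\end{proof}

\begin{remark}\label{rk:classical}
Formula \eqref{eq:lagrange} is Lagrange's device for writing one function of the roots of an equation rationally in terms of another. Up to a constant, the $E_v$ are the $N$-division values of $\wp'$. The classical argument uses the division values of $\wp$, normalised to have weight $0$. One shows that together with $j$ they generate the function field of $X(N)$, describes the Galois action on that field, and returns to weight $k$ by means of an Eisenstein series of weight $k$, whose definition needs extra care for $k=1,2$. Working with forms of odd weight from the start makes these steps unnecessary, since $t$ distinguishes $g$ from $-g$ and \eqref{eq:lagrange} holds whatever the weight of $f$.
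\end{remark}

\section{Bounding the field $K_{f|g}$}\label{section:bounding}

From now on we fix $g=\sabcd ABCD\in\SL_2(\Z)$ and put
\[
M=N/\gcd(C,N),\qquad N'=N/\gcd(CD,N).
\]
Following \cite[\S4]{BN}, we attach to $\sigma\in\Aut(\C)$ the matrix
\begin{equation}\label{eq:h}
h=g_\lambda g^{-1}\equiv\abcd{AD-\lambda BC}{(\lambda-1)AB}{(\lambda^{-1}-1)CD}{AD-\lambda^{-1}BC}\pmod N.
\end{equation}
Theorem \ref{thm:shimura} and the lower left entry of \eqref{eq:h} give
\begin{equation}\label{eq:key}
(f|g)^\sigma=f^\sigma|hg,\qquad\text{and}\qquad h\in\Gamma_0(N)\iff\sigma(\zeta_{N'})=\zeta_{N'}.
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{BN}}]\label{thm:bound}
We have $K_{f|g}\subset K_f(\zeta_M)$ for $f\in M_k(\Gamma_1(N))$, and $K_{f|g}\subset K_f(\zeta_{N'})$ for $f\in M_k(\Gamma_0(N))$.
\end{theorem}

\begin{proof}
Let $\sigma$ fix the field on the right, so that $f^\sigma=f$. In the first case $\lambda^{\pm1}C\equiv C\pmod N$, whence $h\in\Gamma_1(N)$. In the second case $h\in\Gamma_0(N)$. In both cases \eqref{eq:key} gives $(f|g)^\sigma=f|g$.
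\end{proof}

Next let $f\in M_k(\Gamma_0(N),\chi)$. We regard $\chi$ as a character modulo its conductor $m$, and put
\[
m'=m/\gcd(BC,m),\qquad K=K_f(\zeta_{N'}),\qquad L=K(\zeta_{m'})=K_f(\zeta_{\lcm(N',m')}).
\]
Let $G'$ be the image of $\Gal(L/K)$ in $(\Z/m'\Z)^\times$, that is, the subgroup which fixes $K\cap\Q(\zeta_{m'})$. For an $m'$-th root of unity $\zeta$, set
\[
c(\zeta)=\sum_{\mu\in G'}\chi(AD-\mu BC)\,\zeta^\mu.
\]
The terms are well defined because $m$ divides $m'BC$.

\begin{theorem}[{\cite[Theorem 4.4]{BN}}]\label{thm:character}
The coefficients of $f|g$ lie in $L$. Moreover $c(\zeta)\neq0$ for at least one $\zeta$, and for every such $\zeta$ they lie in the line $c(\zeta)\cdot K$.
\end{theorem}

\begin{proof}
Let $b$ be a nonzero coefficient of $f|g$ and let $\sigma\in\Aut(\C/K)$. Then $f^\sigma=f$ and $h\in\Gamma_0(N)$. The diagonal entries of $h$ are inverse to each other modulo $N$, so $f|h=\chi(AD-\lambda BC)^{-1}f$, and \eqref{eq:key} gives
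\[
b/\sigma(b)=\chi(AD-\lambda BC).
\]
The right-hand side is $1$ when $\lambda\equiv1\pmod{m'}$, so $b\in L$. Every element of $\Gal(L/K)$ extends to such a $\sigma$, and therefore
\[
c(\zeta)=b\cdot\Tr_{L/K}(\zeta/b)\in b\cdot K.
\]
Thus $b\in c(\zeta)\cdot K$ whenever $c(\zeta)\neq0$. Finally, choosing representatives $0\leq\mu<m'$ turns $c$ into a nonzero polynomial of degree less than $m'$, which cannot vanish at all $m'$-th roots of unity.
\end{proof}

\section{Attaining the bound}\label{section:exact}

We show finally that a single coefficient of $f$ at the cusp $0$ can force equality in \eqref{eq:main} for every $g$. Let $S=\sabcd0{-1}10$ and $T=\sabcd1101$.

\begin{theorem}\label{thm:exact}
Let $f\in M_k(\Gamma_0(N))$, and suppose that the coefficient $\beta$ of $e^{2\pi i\tau/N}$ in $f|S$ is a nonzero rational number. Then $K_{f|g}=K_f(\zeta_{N'})$.
\end{theorem}

\begin{proof}
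By Theorem \ref{thm:bound}, it suffices to show that an automorphism $\sigma$ fixing $K_{f|g}$ also fixes $K_f$ and $\zeta_{N'}$. For such a $\sigma$, Corollary \ref{cor:fix} and \eqref{eq:key} give $f^\sigma=f|h^{-1}$.

Let $(c,d)$ be the bottom row of $h^{-1}$, and let $u$ be the product of the primes which divide $N$ but not $d$. Each prime factor of $N$ divides exactly one of $cu$ and $d$, so $d'=cu+d$ is prime to $N$. Modulo $N$, the bottom row of $h^{-1}T^uS_\lambda$ is
\[
(\lambda^{-1}d',-\lambda c)=\lambda^{-1}d'\cdot(1,v),\qquad\text{where}\quad v\equiv-\lambda^2c/d'\pmod N.
\]
Since $(1,v)$ is the bottom row of $ST^v$, this means that $h^{-1}T^uS_\lambda\in\Gamma_0(N)ST^v$. Now $f^\sigma$, like $f$, is a power series in $e^{2\pi i\tau}$, so it is invariant under $T$. Hence
\[
(f|S)^\sigma=f^\sigma|S_\lambda=f^\sigma|T^uS_\lambda=f|h^{-1}T^uS_\lambda=f|ST^v.
\]
The coefficient of $e^{2\pi i\tau/N}$ is $\sigma(\beta)=\beta$ on the left and $\zeta_N^v\beta$ on the right. So $N$ divides $v$, hence also $c$, and $h\in\Gamma_0(N)$. We conclude that $f^\sigma=f|h^{-1}=f$ and, by \eqref{eq:key}, that $\sigma$ fixes $\zeta_{N'}$.
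\end{proof}

\begin{corollary}[{\cite[Theorem 7.6]{BN}}]\label{cor:newform}
If $f$ is a normalised newform on $\Gamma_0(N)$, then $K_{f|g}=K_f(\zeta_{N'})$.
\end{corollary}

\begin{proof}
The weight $k$ is even, and $f$ is an eigenvector of the Fricke involution \cite[Theorem 3]{AL}, which says that $(f|S)(\tau)=\pm N^{-k/2}f(\tau/N)$. Thus $\beta=\pm N^{-k/2}\in\Q^\times$.
\end{proof}

\begin{remark}
Theorem \ref{thm:exact} also applies to some oldforms. If $f_0$ is a normalised newform on $\Gamma_0(N_0)$ with $N_0\mid N$, and $f(\tau)=f_0(N\tau/N_0)$, then $(f|S)(\tau)$ is a nonzero rational multiple of $f_0(\tau/N)$.
\end{remark}

\begin{remark}
For a newform with Nebentypus, $K_{f|g}$ need not contain $\zeta_{N'}$. Take $f(\tau)=\eta(4\tau)^6$, the newform of weight $3$, level $16$ and character $\left(\frac{-4}{\cdot}\right)$, and take $g=ST^4=\sabcd0{-1}14$, so that $N'=4$. The identities $\eta(-1/z)^6=iz^3\eta(z)^6$ and $\eta(z+1)^6=i\,\eta(z)^6$ give
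\[
(f|S)(\tau)=\tfrac{i}{64}\,\eta(\tau/4)^6,\qquad(f|g)(\tau)=-\tfrac1{64}\,\eta(\tau/4)^6.
\]
Thus $K_{f|g}=\Q$, whereas $K_f(\zeta_{N'})=\Q(i)$. The field of \cite[Remark 4.5]{BN} always contains $K_f(\zeta_{N'})$, so it is not optimal in general. This answers \cite[Question 7.8]{BN} in the negative.
\end{remark}

\begin{question}
For which newforms $f$ with Nebentypus does $K_{f|g}$ contain $K_f(\zeta_{N'})$ for every $g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL}
A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BN}
F.~Brunault and M.~Neururer, \emph{Fourier expansions at cusps}, arXiv:1807.00391.

\bibitem{BNnote}
F.~Brunault and M.~Neururer, \emph{Note on Fourier expansions at cusps}, arXiv:1905.02946.

\bibitem{cohen}
H.~Cohen, \emph{Expansions at cusps and Petersson products in Pari/GP}, arXiv:1809.10908.

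\bibitem{davis}
T.~Davis, \emph{Fourier coefficients of Hilbert modular forms at cusps}, arXiv:2203.14096.

\bibitem{KM}
K.~Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J. Number Theory \textbf{8} (2012), 715--748.

\bibitem{newman1955}
M.~Newman, \emph{Structure theorems for modular subgroups}, Duke Math. J. \textbf{22} (1955), 25--32.

\bibitem{newman1956}
M.~Newman, \emph{The normalizer of certain modular subgroups}, Canad. J. Math. \textbf{8} (1956), 29--31.

\bibitem{serre}
J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{shimura1971}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem{shimura1975}
G.~Shimura, \emph{On some arithmetic properties of modular forms of one and several variables}, Ann. of Math. (2) \textbf{102} (1975), 491--515.

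\end{thebibliography}

\end{document}
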